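\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\cL}{\mathbf{L}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\US}{\mathsf{US}}

\title{\bf Arbitrary colimits in zigzag categories,\\and the cost of computing them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zigzag categories give a combinatorial model for the terms of associative $n$-categories, and their colimits drive the contraction operation of the proof assistant \emph{homotopy.io}. Reutter and Vicary showed how to compute these colimits under two hypotheses: the diagram is connected, and the base category has a terminal object. The second fails for typed terms as soon as there are two labels of top dimension.

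We remove both hypotheses, with a procedure that constructs the colimit of an arbitrary diagram of zigzags, over an arbitrary category, exactly when that colimit exists. On connected diagrams it agrees with the original procedure, which is therefore correct over every base. We then determine the cost of the problem for terms of unbounded dimension typed in a finite poset. It is solvable in polynomial time if the diagram has boundedly many components, or if each component of the poset has a greatest element. For every other poset the unrestricted problem is equivalent to unique satisfiability, already for coproducts in dimension~2.
\end{abstract}

\section{Introduction}

In the theory of associative $n$-categories~\cite{Dorn}, composition is strictly associative and unital, and the remaining weak structure is carried by homotopies. Reutter and Vicary~\cite{RV} represent its terms by means of a construction $\cC\mapsto Z_\cC$, which sends a category to its category of \emph{zigzags}. Applying this $n$ times to a poset $\cL$ of labels gives the category $Z^n_\cL$ of typed $n$-diagrams. They build homotopies by \emph{contraction}, which is a colimit in such a category.

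Their main theorem~\cite[Section~3.3]{RV} concerns a non-empty connected diagram $D$ in $Z_\cC$, where $\cC$ has a terminal object. It says that $D$ has a colimit exactly when two stages succeed. First, the ordered sets of singular heights of $D$ must have a colimit among finite ordinals. Second, for each element of that ordinal, the part of $D$ lying over it must have a colimit in $\cC$. The colimit of $D$ is the concatenation of the results.

Both hypotheses restrict the theorem. Labels are ordered by dimension, so a finite label poset has a terminal object only if it has a single label of top dimension. This already excludes the signature for the Eckmann--Hilton argument, with one 0-cell and two 2-cells. Connectedness excludes all coproducts, and for these the two-stage criterion gives wrong answers.

Our main result, Theorem~\ref{thm:main}, describes the colimits of $Z_\cC$ with no hypothesis on either the category or the diagram. We slice all the zigzags of $D$ simultaneously, along \emph{cuts}, and call a sequence of cuts a \emph{prime chain} if each slab between consecutive cuts has a cocone, and cannot be subdivided compatibly with all its cocones. A finite non-empty diagram has a colimit exactly when it has one prime chain and no other, and each slab of that chain has a colimit in $\cC$. Infinite diagrams need one further finiteness condition. For connected diagrams we recover the two-stage criterion, now over every base category (Theorem~\ref{thm:connected}).

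We also show that the two hypotheses have an exact computational meaning (Theorem~\ref{thm:cost}). For typed $n$-diagrams, either one can be dropped while keeping a polynomial-time algorithm, uniformly in $n$. In particular, contraction can be carried out in polynomial time for any finite set of labels. If both are dropped, then existence of colimits becomes complete for the class $\US$ of unique-solution problems, and so has no polynomial-time algorithm unless $\mathsf{P}=\mathsf{NP}$. We identify precisely the posets for which this happens.

\subsection{Related work}

Zigzags, their restriction, concatenation and deconstruction, and the two-stage procedure are all due to Reutter and Vicary~\cite{RV}. Their proof uses an opfibration, a Yoneda embedding, and a right adjoint built from the terminal object. Ours instead analyses the category of cocones directly. Its basic move, which subdivides a cocone by repeating a singular object, is related to the ``bubbling'' of~\cite[Section~5]{RV}. We do not address their separate conjecture that contraction and its companion moves generate every homotopy.

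The most general earlier form of the theorem that we know is given by Tataru and Vicary~\cite[Section~3.3]{TV}, for connected diagrams over a disjoint union of categories which each have a terminal object. That paper also passes between finite ordinals, posets and preorders, as we do in Section~\ref{sec:connected}. For finite posets, their hypothesis turns out to be the dividing line in Theorem~\ref{thm:cost}. The implementation of contraction is described by Corbyn et al.~\cite{hio}. Heidemann, Reutter and Vicary~\cite{HRV} allow zigzag maps to act nontrivially on regular objects; we keep to the original definition.

The class $\US$ is due to Blass and Gurevich~\cite{BG}. Our hardness proof aligns many words against a common clock, an idea familiar from Maier's work on common subsequences~\cite{Maier}.

\subsection{Overview of the paper}

Section~\ref{sec:zigzags} recalls zigzag categories and describes cocones in terms of cuts. Section~\ref{sec:colimits} gives the colimit procedure, proves it correct, and specializes it to connected diagrams. Section~\ref{sec:cost} contains the algorithms and lower bounds for typed diagrams, with one running-time argument deferred to Section~\ref{sec:additional}.

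\subsection{Notation}

The ordinal $\{0,\ldots,m-1\}$ is denoted $[m]$, and $\Delta$ is the category of finite ordinals, including $[0]$, and monotone maps. Diagrams are indexed by small directed graphs; nothing is lost, since a functor has the same cocones as its underlying graph-indexed diagram. The words \emph{finite}, \emph{connected} and \emph{component} refer to the graph, and connected graphs are non-empty. A cocone has an \emph{apex} and \emph{legs}. In a poset, $\dn I$ is the down-set generated by $I$.

\section{Zigzag categories}\label{sec:zigzags}

Throughout Sections~\ref{sec:zigzags} and~\ref{sec:colimits}, $\cC$ is an arbitrary category.

\subsection{Zigzags and their maps}

We recall the definitions of~\cite[Section~2]{RV}, in a form suited to our arguments.

\begin{definition}
A \emph{zigzag} $X$ of length $m\geq0$ is a diagram in $\cC$ of the form
\[
r_0\xrightarrow{f_0}s_0\xleftarrow{b_0}r_1\xrightarrow{f_1}\cdots\xrightarrow{f_{m-1}}s_{m-1}\xleftarrow{b_{m-1}}r_m .
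\]
Its \emph{singular heights} $X_\sing=[m]$ index the objects $s_i$, and its \emph{regular heights} $X_\reg=[m+1]$ index the objects $r_i$. For regular heights $h\leq h'$, the part of $X$ from $r_h$ to $r_{h'}$ is written $X_{(h,h')}$.
\end{definition}

A monotone map $\phi_\sing:X_\sing\to Y_\sing$ determines a map $\phi_\reg:Y_\reg\to X_\reg$ by
\begin{equation}\label{eq:duality}
i<\phi_\reg(k)\iff\phi_\sing(i)<k .
\end{equation}
Every monotone map $Y_\reg\to X_\reg$ preserving first and last elements arises in this way exactly once, and the correspondence respects composition.

\begin{definition}
A \emph{zigzag map} $\phi:X\to Y$ consists of a monotone map $\phi_\sing$ and \emph{slices} $\phi_i:s^X_i\to s^Y_{\phi_\sing(i)}$, subject to two conditions.
\begin{enumerate}[label=(\arabic*)]
\item For each $k\in Y_\reg$, we have $r^Y_k=r^X_{\phi_\reg(k)}$.
\item For each $k\in Y_\sing$, the slices into $s_k^Y$ extend to a cocone over $X_{(\phi_\reg(k),\phi_\reg(k+1))}$ whose legs at the first and last regular objects are $f^Y_k$ and $b^Y_k$.
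\end{enumerate}
Zigzags and their maps form the category $Z_\cC$, and $X\mapsto X_\sing$ gives a functor $S:Z_\cC\to\Delta$. We write $Z^n_\cC$ for the $n$-fold iterate.
\end{definition}

If $k$ is not in the image of $\phi_\sing$, condition (2) says that $f^Y_k=b^Y_k$. A zigzag map restricts to a map into any $Y_{(k,k')}$, and zigzags and their maps can be concatenated along a common regular object.

\begin{definition}
Let $D$ be a diagram in $Z_\cC$. Its \emph{deconstruction} $D^*$ is the diagram in $\cC$ with a vertex $(j,h)$ for each vertex $j$ of $D$ and each regular or singular height $h$ of $D(j)$. Its arrows are the morphisms $f_i,b_i$ of each $D(j)$ and, for each arrow $\sigma:j\to j'$, the slices of $D(\sigma)$ together with an identity arrow $(j',k)\to(j,D(\sigma)_\reg(k))$ for each regular height $k$.
\end{definition}

\subsection{Cuts and fillers}

Fix a non-empty diagram $D$ in $Z_\cC$. Each regular height in the apex of a cocone pulls back to a regular height in every $D(j)$. The following definition records what such a family looks like.

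\begin{definition}
A \emph{cut} $t$ is a choice of regular heights $t_j\in D(j)_\reg$ such that $D(\sigma)_\reg(t_{j'})=t_j$ for each $\sigma:j\to j'$, and such that the regular object of $D(j)$ at height $t_j$ is the same object $r_t$ for all $j$. Cuts are ordered pointwise. We write $\bot$ and $\top$ for the families of first and last regular heights.
\end{definition}

For connected $D$ the second requirement follows from the first. In general $\bot$ and $\top$ need not be cuts.

\begin{definition}
Cuts $t\leq u$ form a \emph{step} $(t,u)$. Restricting each $D(j)$ to $D(j)_{(t_j,u_j)}$ gives a diagram $D_{(t,u)}$. The \emph{slab} $E(t,u)$ is the deconstruction $D_{(t,u)}^*$ with two new vertices, carrying $r_t$ and $r_u$, which have identity arrows to every $(j,t_j)$ and every $(j,u_j)$ respectively. A \emph{filler} of $(t,u)$ is a cocone over $E(t,u)$.
\end{definition}

A slab is always a connected diagram in $\cC$. The \emph{boundary legs} of a filler, at the two new vertices, form a zigzag $r_t\to s\leftarrow r_u$; they are equal if $t=u$.

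In this way fillers are the same as cocones over $D_{(t,u)}$ with apex of length 1. The only point to check is that such a cocone respects the identity arrows coming from $\sigma:j\to j'$. The regular heights of $D(j')$ over a given height of $D(j)$ have equal legs, because $f=b$ between them. The first of them either is $t_{j'}$, or follows a singular height in the image of $D(\sigma)_\sing$, and in both cases the required equation holds there.

\begin{definition}
A filler $\xi$ of $(t,u)$ \emph{splits} at a cut $v$, where $t\leq v\leq u$, if its leg at $(j,v_j)$ does not depend on $j$. If $\xi$ splits at $v$ and $w$, with $v\leq w$, then its legs restrict to a filler $\xi|_{(v,w)}$ with the same apex.
\end{definition}

Every filler splits at $t$ and $u$. If $D$ is connected, every filler splits at every intermediate cut $v$, since the vertices $(j,v_j)$ are joined by identity arrows.

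\subsection{Cocones and their morphisms}

\begin{lemma}\label{lem:cocones}
Cocones over $D$ with apex of length $m$ correspond bijectively to sequences of cuts $\bot=t_0\leq\cdots\leq t_m=\top$ equipped with a filler $\xi_i$ of each step $(t_i,t_{i+1})$.
\end{lemma}

\begin{proof}
Given a cocone $\kappa^j:D(j)\to W$, the family $t_i=(\kappa^j_\reg(i))_j$ is a cut with $r_{t_i}=r^W_i$, and restricting the cocone to $W_{(i,i+1)}$ gives $\xi_i$. Conversely, the fillers concatenate to zigzag maps $\kappa^j$. The equation $\kappa^{j'}\circ D(\sigma)=\kappa^j$ holds on regular heights because the $t_i$ are cuts, and on slices because the $\xi_i$ are fillers. These constructions are mutually inverse.
\end{proof}

We write $(t,\xi)$ for such a cocone, and call a cut \emph{live} if it occurs in some cocone.

\begin{lemma}\label{lem:morphisms}
Let $(t,\xi)$ and $(u,\eta)$ be cocones of lengths $m$ and $m'$. A morphism of cocones $(t,\xi)\to(u,\eta)$ is the same as a monotone map $\rho:[m'+1]\to[m+1]$ preserving first and last elements, with $u_k=t_{\rho(k)}$, together with morphisms $g_i$ in $\cC$ for $i\in[m]$, such that whenever $\rho(k)\leq i<\rho(k+1)$ the filler $\eta_k$ splits at $t_i$ and $t_{i+1}$, and
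\[
\eta_k|_{(t_i,t_{i+1})}=g_i\circ\xi_i .
\]
\end{lemma}

\begin{proof}
Given a morphism $\phi$, put $\rho=\phi_\reg$ and $g_i=\phi_i$. Composing regular maps gives $u_k=t_{\rho(k)}$. On the part of any $D(j)$ between $t_i$ and $t_{i+1}$, the legs of $\eta_k$ are those of $\xi_i$ followed by $g_i$. Since $\xi_i$ splits at $t_i$ and $t_{i+1}$, so does $\eta_k$, and the equation follows.

Conversely, suppose the data are given, and let $W,W'$ be the apexes. We have $r^{W'}_k=r_{u_k}=r^W_{\rho(k)}$. If $\rho(k)\leq i<\rho(k+1)$, then $g_if_i^W$ and $g_ib_i^W$ are the legs of $\eta_k$ at $t_i$ and $t_{i+1}$. These $g_i$ therefore form a cocone over $W_{(\rho(k),\rho(k+1))}$ whose outer legs are $f_k^{W'}$ and $b_k^{W'}$. If instead $\rho(k)=\rho(k+1)$, then $u_k=u_{k+1}$, so $f^{W'}_k=b^{W'}_k$. Hence we have a zigzag map $W\to W'$, and the given equations say that it commutes with the cocones.
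\end{proof}

\section{Colimits}\label{sec:colimits}

\subsection{Constructing arbitrary colimits}

\begin{definition}
A step $(t,u)$ with $t<u$ is \emph{prime} if it has a filler, and there is no cut $v$ with $t<v<u$ at which all its fillers split. A \emph{prime chain} is a finite sequence of cuts $\bot=t_0<\cdots<t_c=\top$ whose steps $(t_i,t_{i+1})$ are all prime. We allow $c=0$.
\end{definition}

\begin{definition}[Colimit procedure]\label{def:procedure}
Given a non-empty diagram $D$ in $Z_\cC$, proceed as follows.
\begin{enumerate}[label=(\arabic*)]
\item If $D$ has infinitely many live cuts, fail. (This cannot happen if $D$ is finite.)
\item Unless $D$ has exactly one prime chain $t_0<\cdots<t_c$, fail.
\item For each $i\in[c]$, take a colimiting cocone $\xi_i$ of the slab $E(t_i,t_{i+1})$ in $\cC$. If one of these colimits does not exist, fail.
\item Return the cocone $(t,\xi)$.
\end{enumerate}
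\end{definition}

\subsection{Examples}

\begin{example}\label{ex:symmetry}
Let $V$ be the poset with elements $a<x$ and $a<y$. In $Z_V$, consider the span from the length-zero zigzag on $a$ to the zigzags $a\to x\leftarrow a$ and $a\to y\leftarrow a$. There are two prime chains, one passing $x$ first and the other passing $y$ first, so the procedure fails.
\end{example}

\begin{example}
Let $X$ be the zigzag $a\to s\leftarrow a'$ in a poset, with $a\neq a'$. The discrete diagram $(X,X)$ has only the cuts $\bot$ and $\top$, and its slab has colimit $s$. The procedure returns $X$ as the coproduct. Since $[1]$ has no coproduct with itself in $\Delta$, the two-stage criterion would wrongly reject this diagram.
\end{example}

\begin{example}
Let $X$ be the following zigzag of sets and inclusions:
\[
\emptyset\to\{0,1\}\leftarrow\{0\}\to\{0,1\}\leftarrow\{1\}.
\]
The discrete diagram $(X,X)$ has three cuts $\bot<v<\top$, and these form a prime chain. However, the colimit of $E(\bot,\top)$ keeps the two copies of the middle set $\{0\}$ apart, so it does not split at $v$. Thus $\bot<\top$ is a second prime chain. The procedure fails, even though the cuts are totally ordered and the base is cocomplete.
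\end{example}

\subsection{Correctness}

\begin{theorem}\label{thm:main}
Let $\cC$ be any category, and $D$ any non-empty diagram in $Z_\cC$. Then $D$ has a colimit if and only if the procedure of Definition~\ref{def:procedure} succeeds, and in that case the cocone it returns is a colimit.
\end{theorem}

\begin{remark}
The empty diagram has a colimit just when $\cC$ is the terminal category. Indeed, an initial zigzag maps to every zigzag of length zero, so it has length zero and $\cC$ has only one object. It also maps to the length-one zigzag with $f_0=\mathrm{id}$ and $b_0=e$, for any morphism $e$, which forces $e=\mathrm{id}$. Conversely, for the terminal category we have $Z_\cC=\Delta$.
\end{remark}

The two directions of Theorem~\ref{thm:main} are Propositions~\ref{prop:sound} and~\ref{prop:complete} below.

\subsection{A successful run yields a colimit}

\begin{lemma}[Refinement]\label{lem:refine}
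Suppose $D$ has finitely many live cuts, and let $(u,\eta)$ be a cocone. Then some prime chain contains every $u_k$, and has the property that each $\eta_k$ splits at all of its cuts between $u_k$ and $u_{k+1}$.
\end{lemma}

\begin{proof}
Let $(v,w)$ be a step of some cocone, with $v<w$. We show that there is a sequence of prime steps from $v$ to $w$, at whose cuts every filler of $(v,w)$ splits. We use induction on the number of live cuts strictly between $v$ and $w$.

If $(v,w)$ is prime we are done. Otherwise all its fillers split at some cut $z$ with $v<z<w$. Replacing the filler in the given cocone by its two restrictions gives a cocone with steps $(v,z)$ and $(z,w)$. So $z$ is live, and the inductive hypothesis applies to both steps. Every filler of $(v,w)$ restricts to these two steps, and hence splits at all the cuts obtained for them.

To finish, apply this to each step of $u$ with $u_k<u_{k+1}$.
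\end{proof}

\begin{proposition}\label{prop:sound}
If the procedure succeeds, it returns a colimit.
\end{proposition}

\begin{proof}
Let $(t,\xi)$ be the output and $(u,\eta)$ any cocone. The chain given by Lemma~\ref{lem:refine} must be $t$. As $t$ is strictly increasing, there is a unique $\rho$ with $u_k=t_{\rho(k)}$, and it is monotone and preserves first and last elements. For $\rho(k)\leq i<\rho(k+1)$ the restriction $\eta_k|_{(t_i,t_{i+1})}$ is defined, and it factors uniquely through the colimit $\xi_i$. By Lemma~\ref{lem:morphisms} there is exactly one morphism $(t,\xi)\to(u,\eta)$.
\end{proof}

The same argument explains what replaces the colimit when step (2) fails. For a diagram such as Example~\ref{ex:symmetry}, the implementation in~\cite[Section~5.3]{RV} breaks the symmetry to obtain some cocone. The prime chains index a canonical set of such choices, which is complete and has no redundancy.

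\begin{corollary}
Let $D$ be finite and non-empty, and suppose every slab of every prime chain $\tau$ has a colimit, giving a cocone $K_\tau$. Then every cocone over $D$ receives a morphism from some $K_\tau$, and there is no morphism $K_\tau\to K_{\tau'}$ for $\tau\neq\tau'$.
\end{corollary}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:refine} and~\ref{lem:morphisms}, as above. A morphism $K_\tau\to K_{\tau'}$ makes $\tau'$ a subchain of $\tau$. If $\tau'$ omitted a cut $v$ of $\tau$, the colimiting filler of the step of $\tau'$ containing $v$ would split at $v$. Then all fillers of that step would split at $v$, contradicting primality.
\end{proof}

\subsection{Every colimit is found}

\begin{proposition}\label{prop:complete}
If $D$ has a colimit, the procedure succeeds.
\end{proposition}

\begin{proof}
Let $(t,\xi)$ be a colimit, of length $c$. By Lemma~\ref{lem:morphisms}, every live cut is one of the $t_i$. In particular, step (1) succeeds.

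The sequence $t$ is strictly increasing. For if $t_k=t_{k+1}$, deleting that step gives a cocone of length $c-1$, which maps to $(t,\xi)$ with identity slices. Composing with the universal morphism gives an endomorphism of the colimit whose singular map is not surjective, and this is impossible.

Each step $(t_k,t_{k+1})$ is prime, since if $\xi_k$ split at a cut strictly inside it, that cut would be live. So $t$ is a prime chain. Any prime chain underlies a cocone, and hence is a subchain of $t$. Now suppose $i<k<l$, and let $\eta$ be a filler of $(t_i,t_l)$. Replacing $\xi_i,\ldots,\xi_{l-1}$ by $\eta$ gives a cocone. It receives a morphism from $(t,\xi)$, so $\eta$ splits at $t_k$ by Lemma~\ref{lem:morphisms}. Thus $(t_i,t_l)$ is not prime, and no proper subchain of $t$ is a prime chain. Step (2) therefore succeeds.

Finally, let $\eta$ be a filler of $(t_k,t_{k+1})$, and form a cocone by replacing $\xi_k$ with $\eta$. Morphisms from $(t,\xi)$ to this cocone are families $(g_i)$ with $g_k\xi_k=\eta$, and $g_i\xi_i=\xi_i$ for $i\neq k$. One exists, so $\eta$ factors through $\xi_k$. Any such factorization extends to a morphism by taking identities elsewhere, so the factorization is unique. Hence $\xi_k$ is a colimit, and step (3) succeeds.
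\end{proof}

\subsection{Connected diagrams}\label{sec:connected}

Now let $D$ be connected. On the set of pairs $(j,i)$ with $i\in D(j)_\sing$, take the least preorder in which $(j,i)\leq(j,i+1)$, and in which $(j,i)$ is equivalent to $(j',D(\sigma)_\sing(i))$ for each $\sigma:j\to j'$. Let $P$ be the associated poset. We call its elements \emph{classes}, and say that a class \emph{meets} $j$ if it contains some $(j,i)$. By~\eqref{eq:duality}, the assignment $t\mapsto\{(j,i)\mid i<t_j\}$ identifies the cuts of $D$ with the down-sets of $P$.

Cocones over $SD$ are monotone maps from $P$ to finite ordinals. It follows that \emph{$SD$ has a colimit if and only if $P$ is a finite chain}, and that the colimit is then $P$. For the nontrivial direction, suppose $P\to[c]$ is a colimit. Considering maps to $[2]$, every down-set of $P$ is the preimage of a down-set of $[c]$. So the down-sets of $P$ form a finite chain, and hence so does $P$.

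The sets $u\setminus t$ for steps $(t,u)$ are exactly the convex subsets of $P$. The next lemma lets us move a filler from one position in $P$ to another, and takes over the role played by the terminal object in~\cite{RV}.

\begin{lemma}[Locality]\label{lem:local}
For $t<u$, the diagram $D_{(t,u)}$ depends only on $I=u\setminus t$, so we may speak of fillers of $I$. A filler of $I$ restricts to a filler of any non-empty convex subset $I'\subseteq I$.
\end{lemma}

\begin{proof}
If some class of $I$ meets $j$, then $D_{(t,u)}(j)$ is the part of $D(j)$ spanned by the singular heights in $I$. There is at least one such $j$, so $I$ determines $r_t$. For every other $j$ we obtain the length-zero zigzag on $r_t$. Maps between zigzags of the first kind are given by the action of $D(\sigma)$ on the heights in $I$. A map out of a length-zero zigzag is determined by its source and target, and no zigzag of positive length maps to one of length zero. This proves the first claim.

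For the second, put $t'=t\cup(\dn I'\setminus I')$ and $u'=t\cup\dn I'$. These are down-sets with $t\leq t'<u'\leq u$ and $u'\setminus t'=I'$. Since $D$ is connected, every filler splits at both.
\end{proof}

For a class $p$, write $D_p$ for the diagram belonging to $I=\{p\}$. Its deconstruction $D_p^*$ is connected, and has the same cocones as the slab, because the vertices $(j,t_j)$ are already joined by identity arrows, as are the $(j,u_j)$.

\begin{lemma}\label{lem:live}
If a connected diagram $D$ has a cocone, then every $D_p^*$ has a cocone and every cut is live. Conversely, if $P$ is finite, then any linear extension of $P$ and any cocones over the $D^*_p$ concatenate to a cocone over $D$.
\end{lemma}

\begin{proof}
Let $(u,\eta)$ be a cocone of length $m$. Each class lies in some $u_{k+1}\setminus u_k$, and so has a filler by Lemma~\ref{lem:local}. Given a cut $v$, consider the sequence
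\[
u_0\cap v\subseteq\cdots\subseteq u_m\cap v=v=u_0\cup v\subseteq\cdots\subseteq u_m\cup v .
\]
Each successive difference is convex and contained in some $u_{k+1}\setminus u_k$, so it has a filler if it is non-empty. Deleting repeated cuts gives a cocone containing $v$. The converse follows from Lemmas~\ref{lem:cocones} and~\ref{lem:local}.
\end{proof}

\begin{theorem}\label{thm:connected}
Let $\cC$ be any category, and $D$ a connected diagram in $Z_\cC$. Then $D$ has a colimit if and only if $SD$ has a colimit in $\Delta$ and each $D_p^*$ has a colimit in $\cC$. The colimit of $D$ is then their concatenation. In particular, $S$ preserves connected colimits.
\end{theorem}

\begin{proof}
On either side of the equivalence $D$ has a cocone, so by Lemma~\ref{lem:live} every cut is live and every class has a filler. Step (1) of the procedure therefore succeeds just when $P$ is finite. Since all fillers split at all intermediate cuts, the prime steps are those that add one class, and the prime chains are the linear extensions of $P$. There is exactly one of these just when $P$ is a chain. Step (3) then asks for the colimits of the $D_p^*$, and Theorem~\ref{thm:main} applies.
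\end{proof}

This is the criterion of Reutter and Vicary, with no assumption on the base. It can therefore be applied at every level of $Z^n_\cL$, whatever the labels.

\section{Typed diagrams}\label{sec:cost}

Fix a finite poset $\cL$. We consider finite non-empty diagrams $D$ in $Z^n_\cL$, with $n$ part of the input. The \emph{size} $N$ of $D$ is the total number of vertices and arrows in $D$ and its $n$ successive deconstructions; thus the input is written out in full, with no sharing of subterms. We write $k$ for the number of components of $D$.

A problem is in $\US$ if some nondeterministic polynomial-time machine has exactly one accepting computation on its positive instances, and on no others. This class contains $\mathsf{coNP}$, and unique satisfiability is complete for it under polynomial-time many-one reductions~\cite{BG}. The same holds with at most three literals per clause, since the usual reduction preserves the number of solutions.

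\begin{theorem}\label{thm:cost}
Consider the problem of deciding whether $D$ has a colimit.
\begin{enumerate}[label=(\arabic*)]
\item For every $\cL$, it can be solved, and the colimit computed, in time $N^{O(k)}$.
\item If each component of $\cL$ has a greatest element, this can be done in time $N^{O(1)}$.
\item For every other $\cL$ the problem is $\US$-complete. Assuming the exponential time hypothesis, it then has no algorithm running in time $F(k)N^{o(k)}$ for any computable $F$. Both statements hold already for coproducts in any fixed dimension $n\geq2$.
\end{enumerate}
\end{theorem}

We do not classify the problem with the dimension fixed at $n=1$. For $n=0$ it asks for a join in $\cL$, so below we take $n\geq1$.

\subsection{Algorithms}

Connected diagrams are handled by the following lemma, proved in Section~\ref{sec:additional}.

\begin{lemma}\label{lem:subroutines}
For a finite connected diagram $E$ in $Z^n_\cL$, with $n\geq0$, the following can be done in time polynomial in its size, uniformly in $n$:
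\begin{enumerate}[label=(\alph*)]
\item decide whether $E$ has a cocone;
\item decide whether $E$ has a colimit, and compute it;
\item given vertices $e,e'$ with $E(e)=E(e')$, decide whether every cocone has equal legs at $e$ and $e'$.
\end{enumerate}
If each component of $\cL$ has a greatest element, the answer to (a) is always yes.
\end{lemma}

Let $D$ have components $D_\alpha$, with posets of classes $P_\alpha$. A cut of $D$ is a tuple of down-sets $t_\alpha\subseteq P_\alpha$ which all have the same regular object. Even when $k=2$ there can be exponentially many cuts, so we must avoid listing them.

Call a class \emph{global} if it meets every vertex of its component, and \emph{local} otherwise. We use two observations.
\begin{itemize}
\item[(G)] A global class $p$ is comparable with every class of $P_\alpha$, since the two meet a common vertex. Hence whether a down-set contains $p$ depends only on its cardinality, and $\dn p$ and $\dn p\setminus\{p\}$ are the only down-sets of their cardinalities.
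\item[(L)] If two down-sets of $P_\alpha$ differ by one local class, they have the same height in some $D(j)$. So they have the same regular object, and a filler of a step containing both has the same leg at both. This also holds for any two down-sets $w,w'$ of equal cardinality: by (G), each is obtained from $w\cap w'$ by adding local classes.
\end{itemize}

\begin{lemma}\label{lem:primetest}
Whether a step $(t,u)$ with $t<u$ is prime can be decided in polynomial time.
\end{lemma}

\begin{proof}
Test for a filler by applying Lemma~\ref{lem:subroutines}(a) to the slab. If there is one, choose for each $\alpha$ a maximal chain of down-sets from $t_\alpha$ to $u_\alpha$. Call two members of these chains \emph{equivalent} if they have the same regular object and every filler has the same leg at both. This is decided by Lemma~\ref{lem:subroutines}(c).

Let $v$ be a cut between $t$ and $u$. By (L), replacing each $v_\alpha$ by the chain member of the same cardinality gives another cut, and does not change which fillers split there. It also does not change whether the cut is distinct from $t$ and $u$. So the step is prime just when $t$ and $u$ are the only ways to choose one member from each chain with all choices equivalent. The number of such choices is a sum, over the equivalence classes, of a product over $\alpha$. We compute it and check that it equals 2.
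\end{proof}

Choose a linear extension of each $P_\alpha$, and call a cut \emph{standard} if every $t_\alpha$ is an initial segment of it. By (L), for each cut $t$ there is a unique standard cut $\theta t$ with the same cardinalities.

\begin{lemma}\label{lem:standard}
For any choice of linear extensions, $\theta$ sends prime chains to prime chains.
\end{lemma}

\begin{proof}
The map $\theta$ is strictly monotone and fixes $\bot$ and $\top$. Let $(t,u)$ be a step of a prime chain.

Suppose first that some $u_\alpha\setminus t_\alpha$ has a minimal or maximal element $p$ which is local. Adding $p$ to $t$, or removing it from $u$, gives a cut at which every filler splits, by (L). By primality, $t$ and $u$ differ only by $p$. Then $\theta t$ and $\theta u$ differ by a single class $p'$, which is local by (G). The prime chain gives a cocone over $D_\alpha$, so $p'$ has a filler in $D_\alpha$ by Lemma~\ref{lem:live}. Its two boundary legs are equal by (L). Using this leg on all the other components gives a filler of $(\theta t,\theta u)$. No cut lies strictly inside this step, so it is prime.

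Otherwise, for each $\alpha$, either $t_\alpha=u_\alpha$, or $t_\alpha=\dn p\setminus\{p\}$ and $u_\alpha=\dn p'$ for global classes $p,p'$. In the second case $\theta$ fixes $t_\alpha$ and $u_\alpha$, by (G). In the first case the restriction of $D_\alpha$ is constant at $r_t=r_{\theta t}$, both before and after applying $\theta$. Hence $D_{(\theta t,\theta u)}=D_{(t,u)}$. This diagram determines the intermediate cuts and the fillers, so $(\theta t,\theta u)$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}(1) and (2)]
If $\bot$ or $\top$ is not a cut, there is no cocone. Otherwise, group the initial segments of each $P_\alpha$ by regular object. This lets us compute the number $M$ of standard cuts in polynomial time, and list them in time polynomial in $M$ and $N$.

Using Lemma~\ref{lem:primetest}, build the acyclic graph of prime steps between standard cuts, and count the paths from $\bot$ to $\top$. If there are none, then $D$ has no prime chain, by Lemma~\ref{lem:standard}. If there are several, then $D$ has several. In both cases there is no colimit.

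Suppose there is exactly one, $\tau$. For each cut $t$ of $\tau$ and each $\alpha$, check whether $t_\alpha$ is the only down-set of its cardinality. (This holds just when every class in $t_\alpha$ lies below every class outside it; otherwise a maximal element of $t_\alpha$ can be exchanged for a minimal element of its complement.) If a check fails, some other linear extension has a different initial segment of that cardinality, and Lemma~\ref{lem:standard} produces a second prime chain. If all checks pass, then any prime chain $\tau'$ has $\theta\tau'=\tau$, and so equals $\tau$. We finish by applying Lemma~\ref{lem:subroutines}(b) to the slabs of $\tau$. This is correct by Theorem~\ref{thm:main}, and $M\leq(N+1)^k$ gives (1).

Under the hypothesis of (2), every slab has a cocone. So every cut is live, and lies on a prime chain by Lemma~\ref{lem:refine}. A chain has at most $N+1$ cuts, so if $M>N+1$ we can report at once that there is no colimit. Otherwise the algorithm above runs in polynomial time.
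\end{proof}

\subsection{Hardness}

Suppose some component of $\cL$ has no greatest element. Then there are distinct maximal elements $x,y$ with a common lower bound $a$. For otherwise each element would lie below just one maximal element, and comparable elements would lie below the same one.

Let $V=\{a,x,y\}$. Call a subset of the product poset $V^m$ \emph{consistent} if no coordinate takes both values $x$ and $y$ on it. The consistent subsets are those with a join. We first show that $V^m$ can be simulated in any positive dimension.

\begin{lemma}\label{lem:embed}
For $d,m\geq1$ there is a functor $\iota_d:V^m\to Z^d_\cL$, injective on objects, with the following property. If the objects of a finite connected diagram $E$ in $V^m$ are consistent, then $\iota_d$ preserves its colimit. If they are not, then $\iota_dE$ has no cocone.
\end{lemma}

\begin{proof}
Let $\iota_1(v)$ be the zigzag of length $m$ with all regular objects $a$, and with the coordinates of $v$ as singular objects. Morphisms are sent to maps which are the identity on heights. The classes of $\iota_1E$ are the coordinates, and the diagram of each class consists of $a$ and the values in that coordinate. These have a greatest element, unless they include both $x$ and $y$, in which case they have no upper bound in $\cL$. Apply Theorem~\ref{thm:connected} and Lemma~\ref{lem:live}.

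Let $\iota_{d+1}(v)$ be $\iota_d(0)\to\iota_d(v)\leftarrow\iota_d(0)$, where $0=(a,\ldots,a)$. Then $\iota_{d+1}E$ has one class. Its diagram is the image under $\iota_d$ of a connected diagram whose objects are $0$ and those of $E$, so the claim follows by induction in the same way.
\end{proof}

Let $G$ be a graph whose vertices are linearly ordered, and partitioned into non-empty independent sets $W_1,\ldots,W_q$. A \emph{transversal clique} is a choice of pairwise adjacent vertices $w_c\in W_c$, one for each $c$.

\begin{proposition}\label{prop:reduction}
Fix $n\geq2$. From $G$ one can construct, in polynomial time, objects $X_0,\ldots,X_q$ of $Z^n_\cL$ which have a coproduct if and only if $G$ has exactly one transversal clique.
\end{proposition}

\begin{proof}
\emph{The construction.} Give $V^m$ one coordinate for each \emph{time} $\ell\in\{1,\ldots,2q\}$, and one for each pair $(w,w')$ of non-adjacent vertices with $w<w'$. Define the following elements, with value $a$ wherever none is specified:
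\begin{itemize}
\item $e_\ell$ has value $x$ at time $\ell$;
\item $\nu$ has value $x$ at every time;
\item $z_w$ has value $x$ at every time and every pair $(w,w')$, and value $y$ at every pair $(w',w)$.
\end{itemize}
Then $e_\ell\leq\nu\leq z_w$. A set of these elements is consistent just when the vertices $w$ for which $z_w$ occurs form a clique.

We define zigzags in $V^m$, and apply $\iota_{n-1}$ to obtain objects of $Z^n_\cL$. Each regular object is some $e_\ell$, and we call $\ell$ the time of that height. The times of $X_0$ are $1,\ldots,2q$. For $1\leq c\leq q$, the times of $X_c$ are
\[
1,\ldots,c-1,\quad\underbrace{(c,\ldots,q+c),\ \ldots,\ (c,\ldots,q+c)}_{\text{one block for each }w\in W_c\text{, in order}},\quad q+c+1,\ldots,2q .
\]
The block belonging to $w$ is its \emph{track}. A singular height between two regular heights of this track carries $z_w$, and all other singular heights carry $\nu$. Each track has one singular height leading from time $q$ to time $q+1$, its \emph{middle}.

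A cut is a choice of one regular height in each $X_c$, all with the same time. By Lemma~\ref{lem:embed}, a step has a filler just when the singular objects it crosses are consistent. In particular, such a step cannot cross singular heights from two tracks of one zigzag. When a filler exists, the slab has a colimit coming from the poset $V^m$. This colimit splits at every intermediate cut, and hence so does every filler. The prime chains are therefore the maximal chains of cuts in which every step has a filler. By Lemma~\ref{lem:refine} and Theorem~\ref{thm:main}, the coproduct exists if and only if the live cuts form a non-empty chain.

\emph{Cliques give live cuts.} For a transversal clique $Q=(w_c)$, let $\Gamma_Q$ be the set of cuts whose time $\ell$ and whose height in each $X_c$, for $c\geq1$, satisfy the following:
\begin{itemize}
\item if $\ell=c$, the height is the start of the track of some $w\leq w_c$;
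\item if $c<\ell<q+c$, the height lies in the track of $w_c$;
\item if $\ell=q+c$, the height is the end of the track of some $w\geq w_c$.
\end{itemize}
For any other $\ell$ there is only one height of $X_c$ with time $\ell$. At each time at most one zigzag offers a choice, and the permitted heights increase with time, so $\Gamma_Q$ is a chain from $\bot$ to $\top$. A step between consecutive members is of one of two kinds. Either it keeps the time fixed, and crosses one track and one copy of $\nu$ in a single zigzag. Or it advances the time by one, and crosses one singular height in each zigzag, carrying $\nu$ or $z_{w_c}$. Both kinds have fillers, so every cut of $\Gamma_Q$ is live.

\emph{There are no other live cuts.} Take any cocone. Because of $X_0$, the times of its cuts are weakly increasing. So exactly one step, the \emph{central} one, passes from a time at most $q$ to a time at least $q+1$. In each $X_c$ with $c\geq1$ it crosses the middle of exactly one track, say that of $w_c$. By consistency, $Q=(w_c)$ is a transversal clique.

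Consider a cut of the cocone with time $\ell\leq q$. Its height in $X_c$ precedes the middle of the track of $w_c$. If $\ell=c$, this height is therefore the start of the track of some $w\leq w_c$. If $c<\ell\leq q$, it lies strictly inside the track of some $w$. So does the height of every later cut up to the central step: such a height has time in $\{c+1,\ldots,q\}$, so is strictly inside a track, and no step can join the interiors of two tracks. The central step then crosses the middle of the track of $w$, whence $w=w_c$. Cuts with $\ell>q$ are treated in the same way, working backwards to the central step. Thus all cuts of the cocone lie in $\Gamma_Q$.

\emph{Conclusion.} The live cuts form the union of the $\Gamma_Q$. This is empty if there is no transversal clique, and a chain if there is exactly one. Suppose $Q$ and $Q'$ are transversal cliques with $w_c<w'_c$. Then $\Gamma_Q$ has a cut of time $q+1$ in the track of $w_c$, and $\Gamma_{Q'}$ has a cut of time $q$ in the track of $w'_c$. The first is later in $X_0$ and earlier in $X_c$, so the live cuts do not form a chain.
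\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}(3)]
For membership in $\US$, a machine guesses a strictly increasing sequence of at most $N+1$ cuts, and rejects unless it is a prime chain, using Lemma~\ref{lem:primetest}. It then accepts along one computation if all the slabs have colimits, and along two otherwise. By Theorem~\ref{thm:main}, there is exactly one accepting computation just when $D$ has a colimit.

For hardness, take a formula with clauses of one to three literals, in which every variable occurs. Let $W_c$ be the set of assignments to the variables of the $c$-th clause which satisfy that clause. Join vertices in different parts when they agree on their common variables. Transversal cliques correspond bijectively to satisfying assignments, so Proposition~\ref{prop:reduction} gives $\US$-hardness.

Finally, under the exponential time hypothesis, no algorithm decides whether a graph $H$ has a clique of size $q$ in time $F(q)|H|^{o(q)}$ with $F$ computable~\cite{CHKX}. Given $H$ and $2\leq q\leq|H|$, let each $W_c$ be a copy of the vertex set of $H$, and join vertices in different parts when they are adjacent in $H$. Add one new vertex to each part, adjacent only to the other new vertices. The result has exactly one transversal clique just when $H$ has no clique of size $q$. Proposition~\ref{prop:reduction} turns it into a coproduct problem with $k=q+1$ and $N=|H|^{O(1)}$, which gives the lower bound.
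\end{proof}

\section{Additional proofs}\label{sec:additional}

It remains to justify the subroutines for connected diagrams.

\begin{proof}[Proof of Lemma~\ref{lem:subroutines}]
\emph{The recursions.} For $n=0$, task (a) asks for an upper bound in $\cL$, task (b) asks for a join, and the answer to (c) is yes. For $n\geq1$, compute the poset $P$ of classes, and the connected diagrams $E_p^*$ in $Z^{n-1}_\cL$.

By Lemma~\ref{lem:live}, $E$ has a cocone just when every $E^*_p$ does. This solves (a), and proves the last sentence of the lemma by induction. Theorem~\ref{thm:connected} solves (b).

For (c), the answer is yes if there is no cocone. Otherwise, we claim it is yes just when, for each singular height $i$ of $E(e)$, the vertices $(e,i)$ and $(e',i)$ lie in the same class $p$ and have equal legs in every cocone over $E_p^*$. Suppose this condition holds. Any cocone over $E$ then sends the two heights to the same singular height of its apex, and the filler there restricts to $p$ by Lemma~\ref{lem:local}. So the two legs have the same singular map and the same slices. Suppose instead that the condition fails for some $i$. By Lemma~\ref{lem:live} we can concatenate arbitrary cocones over the $E^*_p$ along a linear extension, and a suitable choice separates either the singular maps or the slices at $i$.

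\emph{The number of calls.} Let $N$ be the size of $E$. Realize each $E_p^*$ inside $E^*$ using the step from $\dn p\setminus\{p\}$ to $\dn p$. Each call of (a) or (b) at depth $d$ is then made on a subdiagram of the $d$-fold deconstruction of $E$, and has size at most $N$.

Call a vertex of this deconstruction \emph{fully singular} if it arises from a vertex of $E$ by choosing a singular height $d$ times. Each singular height lies in one class, so by induction each fully singular vertex belongs to at most one call at depth $d$. We claim that from every vertex of a call there is a path within that call to a fully singular vertex, which follows arrows forwards, except that identity arrows may be used in either direction.

This is trivial at depth 0. Suppose it holds for a call $B$, and consider $B_p^*$. From a singular height $(v,i)$, follow the slices of the path that starts at $v$. These stay in the class $p$, and end at a fully singular vertex. A regular height $(v,h)$ has an arrow to a singular height in $p$, provided that $p$ meets $v$. If $p$ does not meet $v$, then $(v,h)$ is joined by identity arrows to a regular height of a vertex that $p$ does meet, because $B$ is connected. This proves the claim.

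Every call therefore contains a fully singular vertex of its own. So there are at most $N$ calls at each depth, and the depth is at most $n\leq N$. The recursion for (c) makes one call for each iterated singular height of $E(e)$, hence at most $N$ calls, each of which also invokes (a).

\emph{The work per call.} Computing $P$ is a reachability problem, and takes polynomial time. In (b), write a zigzag as its list of objects and maps, and a map as its singular map and slices. A leg then has length polynomial in the size of its source. A call assembles its colimit from those of its children, adding its first regular object and, for each child, one further regular object and two legs. There are polynomially many calls, so all the answers have polynomial length.
\end{proof}

\end{document}
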